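\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rst}{{\restriction}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\pica}{\Pi^1_1\mbox{-}\mathsf{CA}_0}
\newcommand{\prsou}{\mathsf{PRS\omega U}}

\title{Generalized Higman's Theorem and maximal prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Generalized Higman's Theorem says that the finite sequences over a better quasi-order are better quasi-ordered by embeddability. Pakhomov and Sold\`a proved it in $\atr$ by analyzing a transfinite hierarchy of ideals. We give a short direct proof in the same theory.

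Given a bad array of finite sequences, we pass to a subarray and cut every sequence so that the resulting prefixes form a perfect array, while the prefixes with one more entry form a bad one. The additional entries then form a bad array. The argument uses only arithmetical comprehension and four applications of the Clopen Ramsey Theorem.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof in $\atr$ of Generalized Higman's Theorem: if $P$ is a better quasi-order (bqo), then so is the set $P^{<\omega}$ of finite sequences over $P$, ordered by embeddability. The statement is the bqo analogue of Higman's Theorem on well quasi-orders \cite{higman}, and a special case of Nash-Williams' Theorem on transfinite sequences \cite{nw68}.

Marcone \cite{marcone} showed that over $\atr$ this special case implies the whole of Nash-Williams' Theorem. He proved it in $\pica$ by means of locally minimal bad arrays, and showed that the existence of such arrays requires $\pica$. Towsner \cite{towsner} lowered the upper bound to $\mathsf{TLPP}_0$. Provability in $\atr$ remained open (see \cite[Question 24]{montalban}) until it was established by Pakhomov and Sold\`a \cite[Corollary 6.6]{ps25}, whose proof is the only earlier one in this theory that we know of. They characterize bqos by transfinitely iterated ideals. Building on \cite{ideals,kabil-pouzet}, they then factor the iterated ideals of $P^{<\omega}$ into primes and classify the primes. Finally, they map the primes by transfinite recursion into an iterated powerset, applying Higman's Theorem at every level.

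Our proof works directly with a bad array $f$ into $P^{<\omega}$. It needs no ideals, iterated powersets or ordinals, and it does not assume Higman's Theorem. We look for numbers $p(\sigma)$ such that, on a subarray, the prefixes of $f(\sigma)$ of length $p(\sigma)$ form a perfect array and those of length $p(\sigma)+1$ form a bad array. The last entries of the longer prefixes must then form a bad array into $P$. This final step is the familiar one from minimal bad sequence arguments \cite{nw63}; what changes is how $p$ is found.

Roughly speaking, we would like $p(\sigma)$ to be the length of the longest prefix of $f(\sigma)$ that can be continued to a perfect array of prefixes. Such a definition quantifies over functions. The main point is that countably many functions, fixed in advance, are enough: for each prefix of each $f(\sigma)$, we take the function that records how much of each later sequence is needed to accommodate it. Taking the supremum of the ascending functions in this family is modeled on the proof of the Knaster--Tarski fixed point theorem \cite{tarski}. The general idea of asking for extremality only among a restricted class of competitors already appears, in a different form, in \cite{towsner}.

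Section~\ref{sec:defs} contains the definitions and some standard consequences of the Clopen Ramsey Theorem, which is the only result that the main proof quotes. We construct $p$ in Section~\ref{sec:cut} and prove the theorem in Section~\ref{sec:main}. In Section~\ref{sec:concl} we check that the argument also gives the rank-by-rank form of the theorem, in the weak set theory used in \cite{ps25}.

\section{Basic definitions}\label{sec:defs}

We work in $\atr$, for which we refer to \cite{simpson}. Subsets of $\omega$ are identified with their increasing enumerations, and $\sqsubseteq$ is the initial segment relation. For non-empty finite $\sigma,\tau\subseteq\omega$, we write $\sigma<\tau$ if $\max\sigma<\min\tau$. We write $\sigma\triangleleft\tau$ if $\min\sigma<\min\tau$ and one of $\sigma\setminus\{\min\sigma\}$ and $\tau$ is an initial segment of the other.

\begin{Definition}
Let $(P,\leq_P)$ be a quasi-order.
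\begin{itemize}
\item A \emph{front} is an infinite $\sqsubseteq$-antichain $F$ of finite subsets of $\omega$ such that every infinite subset of $\bigcup F$ has an initial segment in $F$. It is a \emph{barrier} if it is also a $\subseteq$-antichain.
\item An \emph{array} into $P$ is a map $f\colon F\to P$ on a front. It is \emph{bad} if $f(\sigma)\not\leq_P f(\tau)$ for all $\sigma\triangleleft\tau$ in $F$, and \emph{perfect} if $f(\sigma)\leq_P f(\tau)$ for all $\sigma\triangleleft\tau$ in $F$. We call $P$ a \emph{bqo} if there is no bad array into $P$.
\item For $u,v\in P^{<\omega}$, we write $u\preceq v$ if there is a strictly increasing $h\colon|u|\to|v|$ with $u(i)\leq_P v(h(i))$ for all $i<|u|$. The prefix of $u$ of length $\min(i,|u|)$ is denoted by $u[i]$.
\end{itemize}
\end{Definition}

If $F$ is a front and $H\subseteq\bigcup F$ is infinite, then the \emph{restriction} $F\rst H=\{\sigma\in F:\sigma\subseteq H\}$ is a front with union $H$. If $F$ and $G$ are fronts with the same union, then
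\[
F\oplus G=\{\sigma\cup\tau:\sigma\in F,\ \tau\in G,\ \sigma<\tau\}
\]
is a front with that union, and each of its elements determines the pair $(\sigma,\tau)$ from which it arises. We write $S_F$ for the front of all singletons from $\bigcup F$.

\begin{Theorem}[Clopen Ramsey Theorem, see {\cite[Section V.9]{simpson}}]\label{thm:ramsey}
$(\atr)$ For every coloring of a front $F$ with two colors, there is an infinite $H\subseteq\bigcup F$ such that the coloring is constant on $F\rst H$.
\end{Theorem}

We call such a set $H$ \emph{homogeneous}. The facts in the next lemma are well known; for the first two, see \cite[Section 2]{marcone}. By the first, it makes no difference whether bqos are defined with fronts or with barriers.

\begin{Lemma}\label{lem:basic}
$(\atr)$
\begin{enumerate}
\item Every front has a restriction that is a barrier.
\item Every array on a barrier $B$ is bad or perfect on some restriction of $B$.
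\item If $\sigma<\tau$ belong to a barrier $B$, then there is a chain $\sigma=\sigma_0\triangleleft\dots\triangleleft\sigma_k=\tau$ of elements of $B$, all contained in $\sigma\cup\tau$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Color $\sigma\in F$ according to whether it has a proper subset in $F$, and let $H$ be homogeneous. An element of $F\rst H$ of least size has no such subset, so no element of $F\rst H$ has one.

(2) Let $f\colon B\to P$ be the array. If $\sigma\triangleleft\tau$ in $B$, then $\tau\not\subseteq\sigma$, so $\sigma$ is the unique initial segment of $\{\min\sigma\}\cup\tau$ in $B$. Color $\{n\}\cup\tau\in S_B\oplus B$ according to whether it has an initial segment $\sigma\in B$ with $f(\sigma)\leq_P f(\tau)$, and restrict to a homogeneous set.

(3) Take an infinite $X\subseteq\bigcup B$ with $\sigma\cup\tau\sqsubseteq X$, and let $k=|\sigma|$. For $m\leq k$, remove the $m$ least elements of $X$, and let $\sigma_m\in B$ be an initial segment of what is left. Then $\sigma=\sigma_0\triangleleft\dots\triangleleft\sigma_k=\tau$. If some $\sigma_m$ were not contained in $\sigma\cup\tau$, it would properly contain $\tau$, which is impossible in a barrier.
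\end{proof}

We say that a statement holds for \emph{almost all} $\sigma$ in a front if it holds whenever $\min\sigma$ is large enough. The following lemma is usually proved by applying Theorem~\ref{thm:ramsey} infinitely often and diagonalizing. One application suffices, which makes it clear that the lemma is available in $\atr$.

\begin{Lemma}\label{lem:many}
$(\atr)$ Let $(\chi_k)_{k\in\omega}$ be a sequence of colorings of a front $F$ with two colors. There is an infinite $H\subseteq\bigcup F$ such that each $\chi_k$ gives the same color to almost all $\sigma\in F\rst H$.
\end{Lemma}

\begin{proof}
Color $\{n\}\cup\sigma\cup\tau\in S_F\oplus F\oplus F$ by ``yes'' if $\chi_k(\sigma)=\chi_k(\tau)$ for all $k\leq n$, and by ``no'' otherwise. Let $H$ be homogeneous and let $n\in H$. In any infinite sequence $\sigma_0<\sigma_1<\cdots$ of elements of $F\rst H$ above $n$, two terms agree on $\chi_0,\dots,\chi_n$. So the homogeneous color is ``yes''. Now, given $\sigma,\sigma'\in F\rst H$ above $n$, choose $\tau\in F\rst H$ above both. Then $\chi_k(\sigma)=\chi_k(\tau)=\chi_k(\sigma')$ for all $k\leq n$. Since $n\in H$ was arbitrary, we are done.
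\end{proof}

\section{Maximal prefixes}\label{sec:cut}

The next lemma is the core of the proof. In its application, a pair $(\sigma,i)$ stands for the prefix $f(\sigma)[i]$, and $(\sigma,i)\to(\tau,j)$ says that a chain of embeddings leads from the first prefix to the second.

\begin{Lemma}\label{lem:cut}
$(\atr)$ Let $F$ be a front, let $\ell\colon F\to\omega$, and let $\to$ be a binary relation on $F\times\omega$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(\sigma,0)\to(\tau,0)$ whenever $\sigma<\tau$;
\item if $(\sigma,i)\to(\tau,j)$, $i'\leq i$ and $j\leq j'$, then $(\sigma,i')\to(\tau,j')$;
\item if $(\sigma,i)\to(\tau,j)$, then $\sigma<\tau$ and $i<\ell(\sigma)$.
\end{enumerate}
Then there are an infinite $H\subseteq\bigcup F$ and a function $p\colon F\to\omega$, with $p(\sigma)<\ell(\sigma)$ for all $\sigma$, such that for every infinite $K\subseteq H$:
\begin{enumerate}[label=\textup{(\roman*)}]
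\item $(\sigma,p(\sigma))\to(\tau,p(\tau))$ for some $\sigma<\tau$ in $F\rst K$;
\item $(\sigma,p(\sigma)+1)\not\to(\tau,p(\tau)+1)$ for some $\sigma<\tau$ in $F\rst K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $(\sigma,i)\in F\times\omega$ and $\tau\in F$, let $c_{\sigma,i}(\tau)$ be the least $j$ with $(\sigma,i)\to(\tau,j)$, or $0$ if there is no such $j$. Let $C$ be the countable family of all the functions $c_{\sigma,i}\colon F\to\omega$.

For fixed $c\in C$ and $(\sigma,i)\in F\times\omega$, the truth value of each of the statements
\[
(\sigma,i)\to(\tau,c(\tau))\qquad\text{and}\qquad(\tau,c(\tau))\to(\rho,c(\rho))
\]
is a coloring of the elements $\tau\cup\rho$ of $F\oplus F$. Apply Lemma~\ref{lem:many} to all these colorings to obtain $H$. Then the first statement has the same truth value for almost all $\tau\in F\rst H$. If this value is ``true'', we say that $c$ \emph{covers} $(\sigma,i)$. Likewise, the second statement has the same truth value for all $\tau<\rho$ in $F\rst H$ with $\min\tau$ large enough. If this value is ``true'', we say that $c$ is \emph{ascending}. Define
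\[
p(\sigma)=\max\{i:\text{some ascending }c\in C\text{ covers }(\sigma,i)\}.
\]
By (a), the function $c_{\sigma,0}$ is identically zero, is ascending, and covers $(\sigma,0)$. By (c), only pairs $(\sigma,i)$ with $i<\ell(\sigma)$ can be covered. Hence the maximum exists and is less than $\ell(\sigma)$. As $C$ is indexed by $F\times\omega$, the function $p$ exists by arithmetical comprehension.

Fix an infinite $K\subseteq H$ and any $\sigma\in F\rst K$.

\smallskip
\emph{Proof of} (i). Let $c\in C$ be an ascending function that covers $(\sigma,p(\sigma))$. If $\tau\in F\rst K$ has a large enough minimum, then $(\sigma,p(\sigma))\to(\tau,c(\tau))$, and also $(\tau,c(\tau))\to(\rho,c(\rho))$ for all $\rho>\tau$ in $F\rst H$. The latter shows that $c$ covers $(\tau,c(\tau))$, so $c(\tau)\leq p(\tau)$. By (b), we get $(\sigma,p(\sigma))\to(\tau,p(\tau))$.

\smallskip
\emph{Proof of} (ii). Suppose for a contradiction that
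\begin{equation}\label{eq:hyp}
(\tau,p(\tau)+1)\to(\rho,p(\rho)+1)\quad\text{for all }\tau<\rho\text{ in }F\rst K.
\end{equation}
Let $c=c_{\sigma,p(\sigma)+1}$. By \eqref{eq:hyp} and the definition of $c$,
\begin{equation}\label{eq:c}
(\sigma,p(\sigma)+1)\to(\tau,c(\tau))\quad\text{and}\quad c(\tau)\leq p(\tau)+1\quad\text{for all }\tau>\sigma\text{ in }F\rst K.
\end{equation}
These $\tau$ have arbitrarily large minima, so by the choice of $H$ the function $c$ covers $(\sigma,p(\sigma)+1)$. By the maximality of $p(\sigma)$, it is not ascending. Hence, removing finitely many elements from $K$, we obtain a set $L$ with $\min L>\max\sigma$ such that
\begin{equation}\label{eq:notasc}
(\tau,c(\tau))\not\to(\rho,c(\rho))\quad\text{for all }\tau<\rho\text{ in }F\rst L.
\end{equation}
By \eqref{eq:hyp} and \eqref{eq:notasc}, the functions $c$ and $p+1$ differ at some $\tau\in F\rst L$. For this $\tau$, \eqref{eq:c} gives $c(\tau)\leq p(\tau)$.

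Let $d\in C$ be an ascending function that covers $(\tau,p(\tau))$. By the maximality of $p(\sigma)$ again, $d$ does not cover $(\sigma,p(\sigma)+1)$. So we can choose $\rho>\tau$ in $F\rst L$, with a large enough minimum, such that
\[
(\tau,p(\tau))\to(\rho,d(\rho))\qquad\text{and}\qquad(\sigma,p(\sigma)+1)\not\to(\rho,d(\rho)).
\]
Since $(\sigma,p(\sigma)+1)\to(\rho,c(\rho))$ by \eqref{eq:c}, the second of these and (b) give $d(\rho)<c(\rho)$. Since $c(\tau)\leq p(\tau)$, the first and (b) now give $(\tau,c(\tau))\to(\rho,c(\rho))$. This contradicts \eqref{eq:notasc}.
\end{proof}

\section{Bad arrays into $P^{<\omega}$}\label{sec:main}

We now apply Lemma~\ref{lem:cut} to the prefixes of a bad array. The lemma speaks of pairs $\sigma<\tau$, whereas badness concerns pairs $\sigma\triangleleft\tau$. The chains of Lemma~\ref{lem:basic}(3) let us pass between the two.

\begin{Theorem}\label{thm:main}
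$(\atr)$ Let $P$ be a quasi-order and let $f\colon F\to P^{<\omega}$ be a bad array. Then there are an infinite $K\subseteq\bigcup F$ and a bad array $g\colon F\rst K\to P$ such that $g(\sigma)$ is an entry of $f(\sigma)$ for every $\sigma\in F\rst K$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(1), we may assume that $F$ is a barrier. Put $(\sigma,i)\to(\tau,j)$ if $\sigma<\tau$ and there are elements $\sigma=\sigma_0\triangleleft\dots\triangleleft\sigma_k=\tau$ of $F$, all contained in $\sigma\cup\tau$, and numbers $i=i_0,i_1,\dots,i_k=j$ such that
\begin{equation}\label{eq:chain}
f(\sigma_0)[i_0]\preceq f(\sigma_1)[i_1]\preceq\dots\preceq f(\sigma_k)[i_k].
\end{equation}
Note that $k\geq1$, since $\sigma\neq\tau$.

We check the assumptions of Lemma~\ref{lem:cut} with $\ell(\sigma)=|f(\sigma)|$. Condition (a) follows from Lemma~\ref{lem:basic}(3), with all prefixes empty. Condition (b) holds because \eqref{eq:chain} stays true when the first prefix is shortened and the last is lengthened. For (c), if $i_0\geq|f(\sigma_0)|$, then \eqref{eq:chain} gives $f(\sigma_0)\preceq f(\sigma_1)$, although $f$ is bad.

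Let $H$ and $p$ be given by Lemma~\ref{lem:cut}, and consider the arrays
\[
f_0(\sigma)=f(\sigma)[p(\sigma)]\qquad\text{and}\qquad f_1(\sigma)=f(\sigma)[p(\sigma)+1].
\]
As $p(\sigma)<|f(\sigma)|$, the sequence $f_1(\sigma)$ consists of $f_0(\sigma)$ followed by one more entry, which we call $g(\sigma)$. Two applications of Lemma~\ref{lem:basic}(2) give an infinite $K\subseteq H$ such that each of $f_0$ and $f_1$ is bad or perfect on $F\rst K$.

\smallskip
\emph{The array $f_0$ is perfect on $F\rst K$.} By (i), there is a chain \eqref{eq:chain} with $i_0=p(\sigma_0)$ and $i_k=p(\sigma_k)$ whose endpoints lie in $F\rst K$. All its members are contained in $\sigma_0\cup\sigma_k$, so they lie in $F\rst K$ as well. Let $m\geq1$ be least such that $i_m\leq p(\sigma_m)$. Then $p(\sigma_{m-1})\leq i_{m-1}$, and so
\[
f_0(\sigma_{m-1})\preceq f(\sigma_{m-1})[i_{m-1}]\preceq f(\sigma_m)[i_m]\preceq f_0(\sigma_m).
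\]
Thus $f_0$ is not bad on $F\rst K$, and must be perfect there.

\smallskip
\emph{The array $f_1$ is bad on $F\rst K$.} Otherwise it is perfect there. For any $\sigma<\tau$ in $F\rst K$, the chain from Lemma~\ref{lem:basic}(3), with $i_m=p(\sigma_m)+1$, then witnesses $(\sigma,p(\sigma)+1)\to(\tau,p(\tau)+1)$. This contradicts (ii).

\smallskip
Finally, let $\sigma\triangleleft\tau$ in $F\rst K$. We have $f_0(\sigma)\preceq f_0(\tau)$, so $g(\sigma)\leq_P g(\tau)$ would imply $f_1(\sigma)\preceq f_1(\tau)$, which is false. Hence $g$ is bad on $F\rst K$.
\end{proof}

\begin{Corollary}\label{cor:ght}
$\atr$ proves that if $P$ is a bqo, then $P^{<\omega}$ is a bqo.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:main}, a bad array into $P^{<\omega}$ yields a bad array into $P$.
\end{proof}

As in \cite{ps25}, published results now determine the strength of Nash-Williams' Theorem, the statement that the countable transfinite sequences over a bqo form a bqo under embeddability.

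\begin{Corollary}
Nash-Williams' Theorem is equivalent to $\atr$ over $\rca$.
\end{Corollary}

\begin{proof}
Over $\atr$, it follows from Generalized Higman's Theorem by \cite{marcone}, so Corollary~\ref{cor:ght} applies. Over $\rca$, it implies $\atr$ by \cite{shore}, as completed in \cite{freund-manca}.
\end{proof}

\section{Conclusions and remarks}\label{sec:concl}

\subsection{Ranks and primitive recursive set theory}
The argument of \cite{ps25} takes place in primitive recursive set theory with urelements, $\prsou$, extended by a choice function, and it gives the theorem rank by rank (see \cite[Theorem 3.3 and Corollary 6.5]{ps25}). In that setting a front $F$ comes with a function $\mathrm{rk}_F$ from the set $T_F$ of proper initial segments of elements of $F$ to the ordinals, which strictly decreases under proper extension. An array on $F$ has rank $\leq\alpha$ if $\mathrm{rk}_F(\emptyset)\leq\alpha$. Our proof gives this refinement too, without the choice function.

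\begin{Corollary}
$(\prsou)$ Let $P$ be a quasi-ordered set and $\alpha$ an ordinal. If there is no bad array of rank $\leq\alpha$ into $P$, then there is none into $P^{<\omega}$.
\end{Corollary}

\begin{proof}
The theory $\prsou$ proves Theorem~\ref{thm:ramsey} for fronts with a rank function \cite{ps24}. Apart from that theorem, we used only comprehension and induction for formulas whose quantifiers range over numbers and finite sequences of numbers, and these are available in $\prsou$.

Every front that we colored is obtained from $F$ and fronts of singletons by restrictions and the operation $\oplus$. Fronts of singletons have rank $0$, and restrictions inherit rank functions. An element of $T_{G\oplus G'}$ is either some $\sigma\in T_G$, to which we assign $\mathrm{rk}_{G'}(\emptyset)+1+\mathrm{rk}_G(\sigma)$, or an element of $G$ followed by some $\tau\in T_{G'}$, to which we assign $\mathrm{rk}_{G'}(\tau)$. This is a rank function for $G\oplus G'$.

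So Theorem~\ref{thm:main} holds in $\prsou$. The array $g$ is defined on a restriction of $F$, so it has rank $\leq\alpha$ if $f$ does.
\end{proof}

The paper \cite{ps25} also describes the structure of the iterated ideals of $P^{<\omega}$. That description is of independent interest, and our argument does not recover it.

\subsection{Higman's Theorem}
If $F$ consists of singletons, then a bad array on $F$ is a bad sequence, and our proof colors only sets of a fixed size $n\leq5$. Ramsey's Theorem for these exponents is provable in $\aca$ \cite[Section III.7]{simpson}. We therefore also obtain the known fact that $\aca$ proves Higman's Theorem, without the reifications and ordinal exponentiation used in \cite{clote,simpson88}.

\begin{thebibliography}{99}

\bibitem{clote}
P. Clote, \emph{The metamathematics of Fra\"iss\'e's order type conjecture}, Recursion Theory Week (Oberwolfach, 1989), Lecture Notes in Math. 1432, Springer, 1990, 41--56.

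\bibitem{freund-manca}
A. Freund and D. Manca, \emph{Weak well orders and Fra\"iss\'e's conjecture}, J. Symb. Log., published online 2023, doi:10.1017/jsl.2023.70.

\bibitem{ideals}
J. Goubault-Larrecq, S. Halfon, P. Karandikar, K. Narayan Kumar and Ph. Schnoebelen, \emph{The ideal approach to computing closed subsets in well-quasi-orderings}, Well-Quasi Orders in Computation, Logic, Language and Reasoning, Trends in Logic 53, Springer, 2020, 55--105.

\bibitem{higman}
G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{kabil-pouzet}
M. Kabil and M. Pouzet, \emph{Une extension d'un th\'eor\`eme de P. Jullien sur les \^ages de mots}, RAIRO Inform. Th\'eor. Appl. \textbf{26} (1992), 449--482.

\bibitem{marcone}
A. Marcone, \emph{On the logical strength of Nash-Williams' theorem on transfinite sequences}, Logic: From Foundations to Applications, Clarendon Press, 1996, 327--351; arXiv:math/9408204.

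\bibitem{montalban}
A. Montalb\'an, \emph{Open questions in reverse mathematics}, Bull. Symb. Log. \textbf{17} (2011), 431--454.

\bibitem{nw63}
C. St. J. A. Nash-Williams, \emph{On well-quasi-ordering finite trees}, Proc. Cambridge Philos. Soc. \textbf{59} (1963), 833--835.

\bibitem{nw68}
C. St. J. A. Nash-Williams, \emph{On better-quasi-ordering transfinite sequences}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 273--290.

\bibitem{ps24}
F. Pakhomov and G. Sold\`a, \emph{On Nash-Williams' Theorem regarding sequences with finite range}, 2024, arXiv:2405.13842.

\bibitem{ps25}
F. Pakhomov and G. Sold\`a, \emph{Generalized Higman's Theorem and iterated ideals}, 2025, arXiv:2512.07685.

\bibitem{shore}
R. A. Shore, \emph{On the strength of Fra\"iss\'e's conjecture}, Logical Methods, Birkh\"auser, 1993, 782--813.

\bibitem{simpson88}
S. G. Simpson, \emph{Ordinal numbers and the Hilbert basis theorem}, J. Symb. Log. \textbf{53} (1988), 961--974.

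\bibitem{simpson}
S. G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{tarski}
A. Tarski, \emph{A lattice-theoretical fixpoint theorem and its applications}, Pacific J. Math. \textbf{5} (1955), 285--309.

\bibitem{towsner}
H. Towsner, \emph{Partial impredicativity in reverse mathematics}, J. Symb. Log. \textbf{78} (2013), 459--488.

\end{thebibliography}

\end{document}
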